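# Narrow-band high-frequency readout of a superconducting qubit

Claude

*Autonomous unpublished manuscript*

**Abstract.** A collision cannot excite an atom if the projectile has too little energy to give away. We apply this principle to the measurement of a superconducting qubit. A readout tone far above the qubit frequency $\omega_q$ suppresses non-linear resonances, but its photons can still scatter inelastically. We first show that, for an unfiltered linear resonator, this process keeps the quantum non-demolition (QND) error of any pulse above a limit of order $(\omega_qT_1)^{-2/3}$, where $T_1$ is the qubit lifetime. The record high-frequency experiment is within a factor of two of this limit. We then confine the photons to a narrow band, which forbids inelastic scattering to all orders below a threshold photon number. For the full transmon Hamiltonian coupled to a quantized field, we prove that the entire measurement error is exponentially small in the readout duration, up to a resonance term that is stretched-exponentially small in the readout frequency. The attainable QND error improves to $O[\ln(\omega_qT_1)/\omega_qT_1]$. For the qubit of the record experiment, we give a design with inelastic leakage below $2\times10^{-10}$, compared with at least $4\times10^{-5}$ without a filter. The results are theoretical and assume an ideal filter.

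## Introduction

In the Franck–Hertz experiment, electrons with less than 4.9 eV bounce off mercury atoms without exciting them. The collisions are elastic however strong the interaction is, because the electron cannot pay for the excitation. Similarly, an atom in a waveguide below cutoff cannot radiate, because no final state is available [1]. Protection of this kind is valuable since it does not rely on perturbation theory.

The measurement of superconducting qubits has lacked such protection. In dispersive readout, photons scatter off a resonator whose frequency depends on the qubit state [2]. They can also drive the qubit out of its computational subspace through non-linear resonances [3,4]. Kurilovich *et al.* showed that these resonances become exponentially weak when the readout frequency $\omega_r$ far exceeds $\omega_q$ [5]. At $\omega_r/\omega_q\approx12$, they measured a QND error $1-\mathcal Q=6.9\times10^{-4}$ and a leakage of $1.8\times10^{-4}$ per readout. The method has since been carried to millimeter waves [6]. Non-linear couplings offer another route [7,8], although their auxiliary modes can bring resonances back [9]. A fast readout at small detuning recently reached a leakage of $2.7\times10^{-5}$, with an assignment error of 0.17% [10].

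At high frequency, the remaining readout-induced leakage comes mainly from inelastic scattering of the probe [6,11]. Connolly *et al.* computed its rate to lowest order and proposed reducing the dissipation at the frequency of the scattered photon [11]. This leaves open the processes in which many photons each give up a little energy. More generally, readout errors have been treated one channel at a time, by perturbation theory or numerically. Can the error of the whole measurement be made exponentially small?

We show that it can, if the readout band is narrow as well as high. A photon confined to a narrow band can lose only a small amount of energy, unless it is absorbed whole. The narrow band forbids transitions of the first kind, and the high frequency suppresses those of the second. The resulting bound covers all orders in the coupling, all offset charges, and the noise of the detected signal. To our knowledge, it is the first bound of this kind for a transmon.

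## Concept description

In the leading inelastic process, a probe photon excites the transmon from $|i\rangle$ to $|i+2\rangle$ and leaves at a frequency near $\omega_r-2\omega_q$. It escapes through the Lorentzian tail of the resonator. A shorter measurement needs more photons and therefore leaks more.

We find that no pulse shape avoids this trade-off. Let $\alpha_i(t)$ be the resonator field for qubit state $|i\rangle$, let $\kappa$ be the linewidth, and let $\chi$ be the dispersive shift. The signal is $D=\kappa\int|\alpha_1-\alpha_0|^2dt$. Homodyne detection with efficiency $\eta$ has separation error $\varepsilon_{\rm sep}=\frac12\,\mathrm{erfc}\sqrt{\eta D/2}$. Within the lowest-order theory of Ref. [11], every coherent pulse of duration $T$ that leaves the resonator empty causes leakage

$$
\varepsilon_{\rm leak}\ \ge\ \frac{D}{4\omega_q^2}\left(\frac{\pi^2}{T^2}+\frac{\kappa^2}{4}+\frac{3\chi^2}{16}\right),\tag{1}
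$$

and the bound is sharp (Supplementary Section I). Adding the relaxation error $T/2T_1$ and minimizing over $T$ gives

$$
1-\mathcal Q\ \ge\ \varepsilon_{\rm sep}+\frac34\,\frac{(\pi^2D)^{1/3}}{(\omega_qT_1)^{2/3}}.\tag{2}
$$

The qubit of Ref. [5] has $\omega_q/2\pi=0.757$ GHz and $T_1=388\ \mu$s, and was measured with $\eta=0.45$. For these values, the minimum of Eq. (2) over $D$ is $3.8\times10^{-4}$. Within this theory, no choice of $\chi$, $\kappa$, power or pulse shape could halve the measured error.

Now suppose that photons can propagate only in the band $\omega_r\pm W$. Consider $n$ incoming photons with frequencies within $B$ of $\omega_r$, and $n'$ outgoing photons anywhere in the band. Let $\Omega$ be any energy with $n(W+B)<\Omega$ (we set $\hbar=1$). If $n'=n$, the qubit energy changes by less than $\Omega$. If $n'<n$, the qubit must take up more than $\omega_r-\Omega$. If $n'>n$, it must supply more than $\omega_r-W-\Omega$. Thus no transition between dressed levels can occur with

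$$
\Omega\le|E_f-E_i|\le\omega_r-W-\Omega .
$$

A coherent pulse with $\bar n$ photons on average can cause these transitions only through the tail of its Poisson distribution. Their total probability obeys

$$
P\ \le\ e^{-\bar n}\left(\frac{e\bar n}{n_*}\right)^{n_*},\qquad n_*=\frac{\Omega}{W+B}>\bar n.\tag{3}
$$

Equation (3) uses only energy conservation, so it holds at any coupling and any AC Stark shift. It applies to processes after which all photons have left the resonator.

The argument does not show that the photons carry away usable information. It also does not control their absorption or trapping. We treat these questions together below.

## Readout setup

We consider a junction in series with its shunt capacitor and a readout resonator. The resonator is the first site of a semi-infinite chain, which serves as both filter and output line:

$$
H=4E_C(N-n_g)^2-E_J\cos(\varphi+\Phi)+\omega_r\mathcal N+H_f,\tag{4}
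$$

$$
\Phi=\lambda(a_0+a_0^\dagger),\qquad \mathcal N=\sum_{j\ge0}a_j^\dagger a_j,\qquad H_f=J\sum_{j\ge0}(a_j^\dagger a_{j+1}+\mathrm{h.c.}).
$$

Here $N$ and $\varphi$ are the transmon charge and phase, $n_g$ is the offset charge, and $\Phi$ is the phase across the resonator. The band has half-width $W=2J$. The chain is an exact representation [12] of a passive network whose $\mathrm{Re}\,Z(\omega)/\omega$ is a semicircle on the band. It idealizes the band-pass and edge-pass filters used against radiative decay [13,14]. We do not expand the cosine or make a rotating-wave approximation.

A coherent pulse arrives along the chain and is reflected. To lowest order, the qubit pulls the resonator by $v_i=E_J\lambda^2\langle i|\cos\varphi|i\rangle$. One quadrature of the outgoing pulse is measured and compared with a threshold. Following Ref. [5], we write $1-\mathcal Q=\varepsilon_{\rm sep}+\varepsilon_{\rm trans}$, where $\varepsilon_{\rm trans}$ is the probability of a change in the qubit state (see Methods).

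## Readout performance

Our main result is the following bound, proved in Supplementary Section II.

*Fix $E_J/E_C$ in the transmon regime, an efficiency $\eta>0$, and a number $\rho>0$. There are positive constants $c$ and $C$, depending only on these three parameters, with the following property. For every $T\ge C/\omega_q$ and $\omega_r\ge C\omega_q$, one can choose $\lambda$, $J$, the pulse and the threshold so that, at every offset charge,*

$$
\varepsilon_{\rm sep}+\varepsilon_{\rm trans}\ \le\ Ce^{-c\,\omega_qT}+C(\omega_qT)^6\left(\frac{12E_J}{\omega_r}\right)^{\sqrt{\omega_r/8E_C}-2}.\tag{5}
$$

*At times $\pm T/2$, the mean resonator population is at most $\rho\bar n$, apart from a component of the state whose weight obeys the same bound.*

The first term replaces the power law of Eq. (1) by an exponential. It includes the separation error. The second term bounds the absorption of any number of photons. It has the same form as the one-photon estimate in Ref. [5], with a smaller coefficient in the exponent.

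We can now restore the relaxation error $T/2T_1$. Take $\omega_qT$ and $\sqrt{\omega_r/\omega_q}$ to be sufficiently large multiples of $\ln(\omega_qT_1)$. Both terms of Eq. (5) then fall below $1/\omega_qT_1$, and

$$
1-\mathcal Q=O\!\left(\frac{\ln(\omega_qT_1)}{\omega_qT_1}\right).\tag{6}
$$

This beats Eq. (2) by a factor that grows without bound with the qubit quality factor. Up to a logarithm, the whole measurement costs as much as idling for one qubit period.

The constants in Eq. (5) are not optimized, and it does not certify a number for an existing device. For a numerical illustration we therefore use Eq. (3), with the qubit and efficiency of Ref. [5]. We weaken the first link of the chain to set $\kappa$, and center the two pulled resonator frequencies in the band.

| Quantity | Value |
|---|---|
| Band half-width $W/2\pi$ | 20 MHz |
| Dispersive shift and linewidth, divided by $2\pi$ | 6 MHz each |
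| Pulse half-width $B/2\pi$ | 10 MHz |
| Mean photon number $\bar n$ | 14 |
| Signal $D$ (linear theory) | at least 41 |
| Separation error (linear theory) | below $10^{-5}$ |

The main lobe of the pulse lasts 200 ns and $1/\kappa=27$ ns, so the duration is comparable to the 320 ns of Ref. [5]. The signal is computed in Supplementary Section III.

The transitions $|0\rangle\to|2\rangle$ and $|1\rangle\to|3\rangle$ both require more than 1.38 GHz. Hence $n_*=46$, and Eq. (3) gives

$$
P<2\times10^{-10}
$$

for these and all higher transitions up to 7.8 GHz. For the same signal in 320 ns, Eq. (1) requires any unfiltered resonator to leak with probability at least $4\times10^{-5}$.

At $n_g=0$, parity extends our bound to $|0\rangle\leftrightarrow|1\rangle$ and $|1\rangle\to|2\rangle$. Halving $W$, $B$, $\chi$ and $\kappa$ covers these transitions at every $n_g$, at twice the duration. We expect the leading readout-induced leakage to be the high-lying resonances, estimated in Ref. [5] to be below about $10^{-7}$. The total error in this example is still set by $T_1$.

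## Outlook

The two protections act on different processes. A large $\omega_r/\omega_q$ suppresses those that change the photon number, and a small $W/\omega_q$ forbids those that conserve it. Equation (3) does not use the form of the qubit potential, so it applies to any circuit with well-separated levels.

We have not demonstrated a new experimental record. A real filter has finite rejection, and its residual inelastic rate follows from its impedance [11]. Our model also omits thermal excitation, material defects and package modes. Pair breaking limits how far $\omega_r$ can be raised [15], and thus the range over which Eq. (6) can be followed. A natural next step is to find constants in Eq. (5) that are useful at $\omega_r/\omega_q\approx12$.

## Methods

### Definition of the errors

In the distant past, the circuit is in its dressed eigenstate $i=0$ or $1$, and the pulse is far away. The pulse reaches the resonator around $t=0$. The local oscillator is locked to the probe, and probabilities are averaged over their common carrier phase. The error $\varepsilon_{\rm sep}$ is at most the probability that the outcome lies on the wrong side of the threshold.

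While photons are present, the qubit state must be identified with a dressed state, as in branch analysis [4]. To define it, restrict the charge to $4E_C(N-n_g)^2\le\omega_r/2$. We show below that the restricted Hamiltonian has an isolated spectral cluster near $E_i+n\omega_r$ for each $0\le n\le10\bar n$. These clusters contain dressed level $i$ together with $n$ free photons. The error $\varepsilon_{\rm trans}$ is the weight of the exact, unrestricted state outside these clusters at time $T/2$.

Relaxation is not part of Eq. (4). We account for it by adding $T/2T_1$ in both Eq. (2) and Eq. (6).

### Transmon regime

We use two properties of the transmon. First, $E_0$ and $E_1$ are separated from each other and from all other levels by some $\Delta>0$, uniformly in $n_g$. Second, the values of $\langle0|\cos\varphi|0\rangle$ over all $n_g$ lie strictly above those of $\langle1|\cos\varphi|1\rangle$. Both hold for large $E_J/E_C$, where $\Delta\approx\omega_q$ and the two averages differ by about $\sqrt{2E_C/E_J}$.

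# Supplementary information

## I. Leakage limit for an unfiltered resonator

In this section we derive Eqs. (1) and (2). We treat the resonator as linear. We work to leading order in $\omega_q/\omega_r$ and in the ratios of the anharmonicity, Stark shift, linewidth and pulse bandwidth to $\omega_q$.

The golden-rule rate found in Ref. [11] is

$$
\Gamma_{i\to i+2}=(i+1)(i+2)\,\frac{\omega_q}{\omega_{\rm out}}\,\frac{2\pi\,\mathrm{Re}\,Z(\omega_{\rm out})}{R_Q}\,\delta\omega .
$$

Here $Z$ is the impedance seen by the junction, $R_Q=h/e^2$, $\omega_{\rm out}\approx\omega_r-2\omega_q$, and $\delta\omega=|\chi||\alpha_i|^2$ is the Stark shift. A single resonator has

$$
\frac{8\,\mathrm{Re}\,Z(\omega)}{R_Q\,\omega}=\frac{\lambda^2\kappa/2\pi}{(\omega-\omega_r)^2+\kappa^2/4},\qquad|\chi|=\frac{\lambda^2\omega_q}{2}.
$$

Therefore $\Gamma_{i\to i+2}=(i+1)(i+2)\kappa\chi^2|\alpha_i|^2/16\omega_q^2$. Averaging over the computational states,

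$$
\varepsilon_{\rm leak}=\frac{\kappa\chi^2}{16\omega_q^2}\int_0^T\left(|\alpha_0|^2+3|\alpha_1|^2\right)dt.\tag{S1}
$$

The fields obey $\dot\alpha_i=-(\kappa/2+i\delta_i)\alpha_i+\mathcal E(t)$, with detunings $\delta_1-\delta_0=\chi$. The drive $\mathcal E(t)$ is an arbitrary complex function, so we may choose the rotating frame in which $\delta_0=-\chi/4$. Define $\sigma=\alpha_1-\alpha_0$ and $A=(\alpha_0+3\alpha_1)/4$. Then

$$
\dot\sigma+\tfrac{\kappa}{2}\sigma=-i\chi A,\qquad|\alpha_0|^2+3|\alpha_1|^2=4|A|^2+\tfrac34|\sigma|^2 .
$$

The resonator is empty at both ends of the pulse, so $\sigma(0)=\sigma(T)=0$. Consequently,

$$
\chi^2\!\int|A|^2dt=\int\left(|\dot\sigma|^2+\frac{\kappa^2}{4}|\sigma|^2\right)dt\ \ge\ \left(\frac{\pi^2}{T^2}+\frac{\kappa^2}{4}\right)\int|\sigma|^2dt,
$$

where the last step is Wirtinger's inequality. Substituting into Eq. (S1) and using $D=\kappa\int|\sigma|^2dt$ gives Eq. (1).

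Any smooth $\sigma$ that vanishes near the endpoints is produced by some drive. Equality is approached as $\sigma$ tends to a multiple of $\sin(\pi t/T)$. Finally, $T/2T_1+\pi^2D/4\omega_q^2T^2$ is smallest at $T^3=\pi^2DT_1/\omega_q^2$, which gives Eq. (2).

## II. Proof of the error bound

In this section we prove Eq. (5). We first choose the parameters and solve the linear scattering problem (A). We then construct an exactly conserved dressed subspace (B, C) and show that the incoming state lies in it (D). Next, we bound the fluctuations of the signal (E).

In B–E, the charge is restricted to $|N-n_g|\le\ell_c=\sqrt{\omega_r/8E_C}$. This restriction is removed in F. The low levels of the restricted transmon converge to the exact ones as $\omega_r/E_C$ grows, so the two properties listed in Methods hold for it too.

The letters $c$ and $C$ denote positive constants that may change from line to line. Since $E_J/E_C$ is fixed, $E_J$, $\Delta$ and $\omega_q$ are of the same order.

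### A. Parameters and linear response

We introduce a small number $\mu$ and a large number $\tau$, and set

$$
J=\frac{\tau}{T},\qquad\lambda^2=\frac{J}{2E_J},\qquad M=\left\lfloor\frac{\mu^2}{\lambda^2}\right\rfloor,\qquad\bar n=\frac{M}{10}.\tag{S2}
$$

The constants in A–E do not depend on $\mu$ or $\tau$. Once these are fixed, $M$ is proportional to $\omega_qT$ and may be assumed large. The pulls satisfy $|v_i|\le J/2$.

Let $h$ be the hopping matrix of $H_f$. In the rotating frame, the free pulse has amplitude $\sqrt{\bar n}\,u(t)$, where

$$
u_j(t)=\sqrt{\frac2\pi}\int dk\,\tilde u(k)\sin[k(j+1)]\,e^{-2iJt\cos k}.
$$

We take the normalized bump function $\tilde u\propto\exp\{-1/[(k-\frac\pi4)(\frac{3\pi}4-k)]\}$ on $\frac\pi4<k<\frac{3\pi}4$. The standard Fourier bound for such functions gives

$$
|u_0(t)|\le Ce^{-c\sqrt{J|t|}}.\tag{S3}
$$

Let $h_v=h+v|0\rangle\langle0|$ with $|v|\le J/2$. Let $u^v(t)$ be the solution of $i\dot u^v=h_vu^v$ with the same past as $u(t)$. Matching plane waves at site 0 shows that $h_v$ has no bound state, that $u_0^v$ also obeys Eq. (S3), and that the reflected wave acquires the factor

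$$
\frac{J-ve^{ik}}{J-ve^{-ik}}=e^{-2i\xi},\qquad|\xi|\le\frac\pi6,\qquad\frac{\partial\xi}{\partial v}=\frac{J\sin k}{|J-ve^{ik}|^2}.
$$

We detect the mode $w=-iu(T/2)$. The mean outcome in the linear theory is

$$
\bar x_i=2\sqrt{\eta\bar n}\ \mathrm{Re}\langle w,u^{v_i}(T/2)\rangle .
$$

As $\tau\to\infty$, the real part tends to $\int|\tilde u|^2\sin2\xi\,dk$, uniformly in $v$. On the support of $\tilde u$ we have $\partial_v\sin2\xi\ge0.3/J$, while $v_i=\frac J2\langle i|\cos\varphi|i\rangle$. Hence, for large $\tau$, there is a threshold $x_*$ independent of $n_g$ such that

$$
\bar x_0\ge x_*+d\sqrt{\bar n},\qquad\bar x_1\le x_*-d\sqrt{\bar n}.\tag{S4}
$$

The constant $0<d\le1$ depends only on $E_J/E_C$ and $\eta$.

We will also evolve two modes backward in time with $h_v$. One is the detected mode, starting at $t_1=T/2$. The other is the resonator mode $|0\rangle$, starting at any time $t_1$. Calling either of them $w(t)$, we have

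$$
J\int_{-\infty}^{t_1}|w_0(t)|\,dt\le C.\tag{S5}
$$

For the resonator mode, this follows from

$$
g_v(t)=\langle0|e^{-ih_vt}|0\rangle=\frac2\pi\int_0^\pi\frac{J^2\sin^2k\ e^{-2iJt\cos k}}{|J-ve^{ik}|^2}\,dk .
$$

Stationary phase gives $|g_v(t)|\le C(1+J|t|)^{-3/2}$. For the detected mode, Duhamel's formula gives $|w_0|\le|u_0|+|v|\,(|g_v|*|u_0|)$, where $*$ denotes convolution. Equation (S5) follows from Eq. (S3).

### B. Counting absorbed photons

We use the Floquet extension of Hilbert space [16], while keeping the field quantized. Let $\psi_\vartheta(t)$ be the state when the carrier amplitude is multiplied by $e^{-i\vartheta}$. Define $\Psi(t,\vartheta)=e^{i\vartheta\mathcal N}\psi_{\vartheta-\omega_rt}(t)$, with norms averaged over $\vartheta$. Then $i\dot\Psi=K\Psi$, where

$$
K=H_q+\omega_rm+H_f+V(\Phi_\vartheta),\qquad m=-i\partial_\vartheta,
$$

$$
\Phi_\vartheta=\lambda(a_0e^{-i\vartheta}+a_0^\dagger e^{i\vartheta}),\qquad V(\Phi)=E_J[\cos\varphi\,(1-\cos\Phi)+\sin\varphi\sin\Phi].
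$$

Here $H_q$ is the bare transmon Hamiltonian. The integer $n=\mathcal N-m$ is conserved and counts the incoming photons, so $-m$ counts the absorbed ones. At fixed $n$, the operator $K$ is unitarily equivalent to $H-n\omega_r$. We work in the subspace $n\le M$.

To study the signal, we conjugate with a non-unitary weight, in the manner of Combes and Thomas [17]. For a normalized mode $w$, let

$$
b_w=\sum_jw_j^*a_j,\qquad G=e^{\theta b_w},\qquad\theta\in\mathbb C,\quad|\theta|\le\sqrt{\bar n}.
$$

The operators $G^{\pm1}$ only remove photons, so they preserve $n\le M$. Since $Ga_j^\dagger G^{-1}=a_j^\dagger+\theta w_j^*$,

$$
GKG^{-1}=H_q+\omega_rm+U,\qquad U=H_f+\theta b_{hw}+V(\Phi_\vartheta+\zeta),\tag{S6}
$$

where $\zeta=\lambda\theta w_0^*e^{i\vartheta}$ and $|\zeta|\le\mu$.

To make $G$ bounded, we temporarily impose a cutoff $|m|\le m_c$, which commutes with $G$. All estimates are uniform in $m_c$. Since $V$ is bounded, the states converge in norm as $m_c\to\infty$, and the probability bounds pass to the limit.

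### C. The conserved subspace

Let $P$ project onto transmon state $|i\rangle$ and $m=0$. On the circle $|z-E_i|=\Delta/2$, define $R=(z-H_q-\omega_rm)^{-1}$.

The restricted transmon spectrum has width at most $\omega_r/2+2E_J$. For large $\omega_r/\omega_q$, it therefore cannot compensate a non-zero $m$. In the sector with a given $m$,

$$
\|R\|\le\frac{C}{\omega_q+|m|\omega_r}.\tag{S7}
$$

For any vector $\phi$,

$$
\|U\phi\|\le2J\|\mathcal N\phi\|+2J\sqrt M\,\|\mathcal N^{1/2}\phi\|+CE_J\left(\lambda\|(\mathcal N+1)^{1/2}\phi\|+\mu\|\phi\|\right).
$$

Using $\mathcal N\le M+|m|$ and Eq. (S2), we obtain $\|UR\|\le C\mu$. For small $\mu$, the series $(z-GKG^{-1})^{-1}=R\sum_{p\ge0}(UR)^p$ converges on the circle.

At $\theta=0$, this shows that the circle encloses an isolated part of the spectrum of $K$. These are the clusters described in Methods. Their projector $\Pi$ commutes with $K$, so the dressed qubit state is exactly conserved.

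For general $\theta$, integrating the series around the circle and using Eq. (S7) gives

$$
\|G\Pi G^{-1}-P\|\le C\mu,\qquad\|m(G\Pi G^{-1}-P)\|\le C\mu\,\frac{\omega_q}{\omega_r}.
$$

If $\Pi\Psi=\Psi$, then $\Xi=G\Psi$ satisfies $G\Pi G^{-1}\Xi=\Xi$. Therefore

$$
\|(1-P)\Xi\|\le C\mu\|\Xi\|,\qquad\|m\Xi\|\le C\mu\,\frac{\omega_q}{\omega_r}\|\Xi\|.\tag{S8}
$$

### D. The incoming state

At $n=0$, the projector $\Pi$ has rank one. Its range is spanned by the dressed eigenstate $\Psi_i$, whose energy $\tilde E_i$ is within $C\mu\omega_q$ of $E_i$.

Let $\mathcal D$ be the displacement operator of the field. The state $e^{-i\tilde E_it}\,\mathcal D(\sqrt{\bar n}\,u(t))\Psi_i$ describes the approaching pulse. It solves the Schrödinger equation up to an error of norm at most $2E_J\lambda\sqrt{\bar n}\,|u_0(t)|$, because the displacement only shifts the argument of the cosine.

This error is integrable in time. By Cook's method [18], there is a unique exact solution $\Psi(t)$ that approaches this state as $t\to-\infty$. Its conserved quantities are those of the dressed eigenstate plus the free pulse. In particular, $n$ has a Poisson distribution, and the $n$-photon component has energy within $2Jn$ of $\tilde E_i$.

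Let $\Psi'$ be the part of $\Psi$ with $n\le M$. Since $2JM\le4E_J\mu^2$, its energy lies inside the circle for small $\mu$. Thus

$$
\Pi\Psi'=\Psi',\qquad\|\Psi-\Psi'\|^2\le(e/10)^M.\tag{S9}
$$

### E. Fluctuations of the signal

We now show that the field follows the linear theory with Gaussian tails. Let $v=v_i$, and let $w(t)$ be either mode in Eq. (S5). We claim that

$$
\|e^{\theta b_w}\Psi'(t_1)\|\le4\exp\left[\sqrt{\bar n}\,\mathrm{Re}\big(\theta\langle w,u^v\rangle\big)+Cy|\theta|\sqrt{\bar n}\right],\qquad y=\mu+\frac{\omega_q}{\omega_r}.\tag{S10}
$$

The overlap $\langle w,u^v\rangle$ is independent of time. To prove Eq. (S10), we follow the norm of $\Xi(t)=e^{\theta b_{w(t)}}\Psi'(t)$.

*Initial value.* As $t\to-\infty$, both $w$ and $u$ move far from the resonator. The norm of $\Xi$ then tends to its value for a free coherent state truncated to $n\le M$.

Without the truncation, this value is $|\exp(\theta\sqrt{\bar n}\langle w,u^v\rangle)|$, which is at least $e^{-\bar n}$. On an $n$-photon state, $e^{\theta b_w}$ has norm at most $e^{|\theta|\sqrt n}$. The truncation therefore changes the value by at most

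$$
\sum_{n>M}(e/10)^{n/2}\,e^{n/\sqrt{10}}\le3e^{-\bar n}.
$$

This accounts for the prefactor 4 in Eq. (S10).

*Evolution.* We have $i\dot b_w=-b_{hw}-vw_0^*a_0$. Together with Eq. (S6), this gives $i\dot\Xi=(K+\Lambda)\Xi$, where

$$
\Lambda=V(\Phi_\vartheta+\zeta)-V(\Phi_\vartheta)-\theta vw_0^*a_0 .
$$

Since $K$ is self-adjoint, $\frac{d}{dt}\|\Xi\|^2=2\,\mathrm{Im}\langle\Xi|\Lambda|\Xi\rangle$. We split $\Lambda$ into three parts.

The first part is $E_J\sin\varphi\,[\sin(\Phi_\vartheta+\zeta)-\sin\Phi_\vartheta]$. Its norm is at most $CE_J|\zeta|$. It is odd under $\vartheta\to\vartheta+\pi$, so it has no matrix elements within $m=0$. By Eq. (S8), its expectation value is at most $CE_J|\zeta|\mu(\omega_q/\omega_r)\|\Xi\|^2$ in magnitude.

The second part is

$$
\Lambda_1=E_J\cos\varphi\,\left(\zeta\Phi_\vartheta+\tfrac12\zeta^2\right)-\theta vw_0^*a_0 .
$$

The $\vartheta$-average of the bracket is $\lambda^2\theta w_0^*a_0$. The definition of $v_i$ therefore gives $P\Lambda_1P=0$. Both $\|\Lambda_1\Xi\|$ and $\|\Lambda_1^\dagger P\Xi\|$ are at most $CE_J|\zeta|\mu\|\Xi\|$. By Eq. (S8), the expectation value of $\Lambda_1$ is at most $CE_J|\zeta|\mu^2\|\Xi\|^2$.

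The third part is the remainder,

$$
E_J\cos\varphi\int_0^\zeta\left[\sin(\Phi_\vartheta+s)-\Phi_\vartheta-s\right]ds .
$$

The integral is bounded by $C|\zeta|(\Phi_\vartheta^2+|\zeta|^2)$. Also, $\langle\Xi|\Phi_\vartheta^2|\Xi\rangle\le4\lambda^2\langle\Xi|M+1+|m|\,|\Xi\rangle\le C\mu^2\|\Xi\|^2$. This part thus obeys the same bound as the second.

Adding the three contributions and using Eq. (S2),

$$
\left|\frac{d}{dt}\ln\|\Xi\|\right|\le CE_J|\zeta|\mu y\le Cy|\theta|\sqrt{\bar n}\ J|w_0(t)| .
$$

Integration with Eq. (S5) proves Eq. (S10).

*Separation error.* The homodyne outcome $x$ is $\sqrt\eta\,(b_w+b_w^\dagger)$ plus independent vacuum noise of variance $1-\eta$. Normal ordering and Eq. (S10) give, for real $|s|\le\sqrt{\bar n}$,

$$
\langle e^{sx}\rangle=e^{s^2/2}\,\|e^{s\sqrt\eta\,b_w}\Psi'\|^2\le16\exp\left(\frac{s^2}{2}+s\bar x_i+Cy|s|\sqrt{\bar n}\right).
$$

Take $\mu$ and $\omega_q/\omega_r$ small enough that $Cy\le d/4$. Apply Markov's inequality with $s=-d\sqrt{\bar n}/2$ for $i=0$ and $s=d\sqrt{\bar n}/2$ for $i=1$. By Eq. (S4), the weight of $\Psi'$ on the wrong side of the threshold is at most

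$$
16\,e^{-d^2\bar n/4}.\tag{S11}
$$

*Residual photons.* Now take $w(t_1)=|0\rangle$. The average of $\|e^{\theta a_0}\Psi'\|^2$ over the phase of $\theta$ is at least $|\theta|^2\langle a_0^\dagger a_0\rangle$. Choosing $1/|\theta|=\sqrt{\bar n}\,(|u_0^v(t_1)|+y)+1/\sqrt{\bar n}$ in Eq. (S10) gives

$$
\langle a_0^\dagger a_0\rangle\le C\bar n\left(|u_0^v(t_1)|^2+y^2\right)+C/\bar n.\tag{S12}
$$

For $|t_1|\ge T/2$, this is below $\rho\bar n$ when $\tau$ and $\bar n$ are large and $y$ is small. We now fix $\mu$ and $\tau$ to meet all the requirements above.

### F. Removing the charge restriction

It remains to show that the conserved subspace has very little weight at the charge boundary. Let $P_\ell$ project onto $N=\ell$, and let $p_\ell=\|P_\ell\Pi\|$. In the charge basis, $K$ consists of diagonal blocks

$$
A_\ell=4E_C(\ell-n_g)^2+\omega_rm+H_f
$$

and of hopping terms between neighboring charges. The hopping has norm at most $E_J/2$ at any field strength.

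For $\ell_c/2\le|\ell-n_g|\le\ell_c$, the charging energy lies between $\omega_r/8$ and $\omega_r/2$. Also, $\|H_f\|\le2J(M+|m|)$ in each sector. For large $\omega_r/\omega_q$, the spectrum of $A_\ell$ thus stays at least $\omega_r/9$ away from $E_i$.

Apply $P_\ell$ to $(K-E_i)\Pi=\Pi(K-E_i)\Pi$. Since $\|(K-E_i)\Pi\|\le\Delta/2$, we find

$$
\frac{\omega_r}{9}\,p_\ell\le\frac\Delta2\,p_\ell+\frac{E_J}{2}\,(p_{\ell-1}+p_{\ell+1}).
$$

For large $\omega_r/\omega_q$, this implies $p_\ell\le\frac q2(p_{\ell-1}+p_{\ell+1})$ with $q=12E_J/\omega_r<1$. Beyond the boundary $p_\ell=0$. Induction inward from the upper boundary then gives $p_\ell\le q\,p_{\ell-1}$, and likewise at the lower boundary. The weight at either boundary is therefore bounded by

$$
p_{\rm edge}\le q^{\ell_c/2-1}.\tag{S13}
$$

Hence $\Psi'$ solves the unrestricted Schrödinger equation up to an error of norm at most $E_Jp_{\rm edge}$.

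We next compare the two problems at an early time $-t_0$, with $Jt_0=CM^2$. By Eq. (S3) and the estimate in D, each scattering state is then within $Ce^{-M}$ of its displaced dressed eigenstate.

The two dressed eigenstates differ by at most $Cp_{\rm edge}$, up to a phase. Indeed, the restricted one is an approximate eigenvector of the unrestricted Hamiltonian, with error $E_Jp_{\rm edge}$. The unrestricted eigenvalue is isolated by a gap of order $\omega_q$, because at $n=0$ we have $m\ge0$ and Eq. (S7) holds without any charge restriction.

Combining these estimates with Eq. (S9) and Duhamel's formula, we obtain for $|t|\le t_0$, up to a constant phase,

$$
\|\Psi_{\rm exact}(t)-\Psi'(t)\|^2\le Ce^{-cM}+C(E_Jt_0)^2\,q^{\ell_c-2}.\tag{S14}
$$

The right-hand side bounds $\varepsilon_{\rm trans}$, because $\Pi\Psi'=\Psi'$. Twice the sum of the bounds in Eqs. (S11) and (S14) bounds $\varepsilon_{\rm sep}$. Finally, $M$ is proportional to $\omega_qT$ and $E_Jt_0\le C(\omega_qT)^3$. This proves Eq. (5). The statement about the resonator population follows from Eqs. (S12) and (S14). ∎

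One may instead require that the residual photon number itself tend to zero. The same estimates achieve this with $\mu=1/M$, $\tau=M$ and $\omega_r\ge M\omega_q$. Then $\omega_qT\propto M^4$, and the logarithm in Eq. (6) is raised to the fourth power.

## III. Signal in the numerical example

In this section we compute the signal quoted in the table. We use the linear dispersive approximation, which neglects the resonator's Kerr non-linearity. The leakage bound of Eq. (3) does not depend on this approximation.

Let the first link of the chain have strength $\sqrt{\kappa J/2}$. At detuning $\nu$ from the band center, the chain gives the resonator the self-energy

$$
\Sigma(\nu)=\frac{\kappa}{2W}\left(\nu-i\sqrt{W^2-\nu^2}\right).
$$

If the pulled resonator is detuned by $\delta_i$, the reflection amplitude is $r_i=(\nu-\delta_i-\Sigma^*)/(\nu-\delta_i-\Sigma)$. For $\delta_i=\pm\chi/2$ and $|\chi|=\kappa$,

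$$
|r_0-r_1|^2=4\left[1+\frac{4\nu^4(1-\kappa/W)^2}{\kappa^4(1-\nu^2/W^2)}\right]^{-1}.
$$

We take the spectral amplitude $\cos^2(\pi\nu/2B)$ on $|\nu|\le B$. Its power spectrum has

$$
\langle(\nu/B)^4\rangle=\frac15-\frac5{\pi^2}+\frac{63}{2\pi^4}<0.0168 .
$$

For the tabulated parameters, the second term in the bracket is at most $20.2\,(\nu/B)^4$. Jensen's inequality gives

$$
D=\bar n\,\langle|r_0-r_1|^2\rangle\ge\frac{4\times14}{1+20.2\times0.0168}>41 .
$$

With $\eta=0.45$, this corresponds to $\varepsilon_{\rm sep}<10^{-5}$.

A resonator pulled by more than $W-\kappa/2$ would bind a photon outside the band, as an atom does in a coupled-resonator waveguide [19]. Here that threshold is 17 MHz, while the pulls for levels 0 to 3 stay within about 16 MHz. These levels therefore have no one-photon bound state. Bound states of several photons are not excluded by this check and lie outside the scope of Eq. (3). Transitions accompanied by such trapping are included in Eq. (5).
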